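# Two measurements determine bounded nonlocal perturbations of the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Ghosh and Uhlmann proved that infinitely many exterior measurements determine compactly supported coefficients $b,q$ in $(-\Delta)^t+(-\Delta)_\Omega^{s/2}b(-\Delta)_\Omega^{s/2}+q$. We prove that on a smooth domain two measurements determine arbitrary $b,q\in L^\infty(\Omega)$, with no support condition. The number two is optimal in every dimension. Under the original hypotheses, one random measurement almost surely suffices.

## 1. Introduction

### Setting

Let $0<s<t<1$ and let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded Lipschitz domain. Coefficients and inputs are real valued, and functions on $\Omega$ are extended by zero. Write $|D|^r=(-\Delta)^{r/2}$, $P=|D|^{2t}$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. The regional fractional Laplacian $A=(-\Delta)^{s/2}_\Omega$ is
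$$Av(x)=c_s\int_\Omega\frac{v(x)-v(y)}{|x-y|^{n+s}}dy=|D|^sv(x)-\kappa(x)v(x),\qquad \kappa(x)=c_s\int_{\mathbb R^n\setminus\Omega}\frac{dy}{|x-y|^{n+s}}.$$
Here $|\nabla^j\kappa|\le C_jd^{-s-j}$. By Hardy's inequality $A:\widetilde H^s(\Omega)\to L^2(\Omega)$ is bounded, and by duality so is $A:L^2(\Omega)\to H^{-s}(\Omega)$.

For $b,q\in L^\infty(\Omega)$ put
$$V_{b,q}u=A(bAu)+qu,\qquad L_{b,q}=P+V_{b,q}:\widetilde H^t(\Omega)\to H^{-t}(\Omega).$$
Call $(b,q)$ *admissible* if $L_{b,q}$ is injective. It is then invertible, since $V_{b,q}$ is a compact perturbation.

Fix nonempty open sets $W,\widetilde W\subset\Omega_e=\mathbb R^n\setminus\overline\Omega$ and a ball $W_0\Subset W$. For an input $f\in C_c^\infty(W)$, the solution with exterior value $f$ is $f+u_f$, where
$$u_f=L_{b,q}^{-1}h_f,\qquad h_f=-(Pf)|_\Omega .$$
The measurement is $M_{b,q}f=(Pu_f)|_{\widetilde W}$. It differs from the nonlocal Neumann data of [BGU] by a known function times $f$. We say that a set of inputs *determines* $(b,q)$ if no other admissible pair gives the same measurements for these inputs.

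### Previous results

The main theorem of Bhattacharyya, Ghosh and Uhlmann [BGU, Theorem 1.1] says that two **compactly supported** admissible pairs coincide if their measurements agree for **all** inputs. Their Theorem 1.2 uses one input, but requires continuous compactly supported coefficients. It recovers $q$ only on $\operatorname{supp}u_f$ and $b$ only on $\operatorname{supp}Au_f$. To my knowledge these remain the best results stated for this operator.

The closest related results are as follows.

- For $b=0$, uniqueness is due to Ghosh, Salo and Uhlmann [GSU]. One input suffices if $t\ge1/4$ or the potentials are continuous [GRSU].
- Infinitely many inputs determine general local perturbations [CMRU]. Under geometric conditions they also determine nonlocal perturbations of finite propagation or rapid decay [C].
- On smooth domains, $n+1$ inputs depending on the coefficients determine a smooth compactly supported drift and potential [CLR].
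- One input determines the orders and *constant* coefficients of a sum of fractional powers, together with a continuous potential [LL].

### New results

**Theorem 1 (two measurements).** *Let $\partial\Omega$ be smooth and let $(b,q)\in L^\infty(\Omega)^2$ be admissible. There is a nonempty set $\mathcal U\subset C_c^\infty(W_0)^2$, open for the $L^2$ norm, such that every $(f_1,f_2)\in\mathcal U$ determines $(b,q)$.*

No support, continuity, sign or smallness condition is imposed on $(b,q)$ or on the competing pair. The number two cannot be lowered, for any $n,s,t$.

**Theorem 2 (sharpness).** *Let $\Omega$ be the unit ball. For every $f\in C_c^\infty(\Omega_e)$ there is a nonzero pair $(\beta,\gamma)\in L^\infty(\Omega)^2$ such that, for all small $\lambda$, the pair $(\lambda\beta,\lambda\gamma)$ is admissible and $M_{\lambda\beta,\lambda\gamma}f=M_{0,0}f$. This holds even with $\widetilde W=\Omega_e$.*

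The set $\mathcal U$ depends on $(b,q)$. Inputs can also be chosen independently of the coefficients. Fix $e_k\in C_c^\infty(W_0)$ with dense span in $L^2(W_0)$ and $\sum_k\|e_k\|_{C^k}<\infty$. A *random input* is $f=\sum\xi_ke_k$, with independent standard Gaussians $\xi_k$. Almost surely $f\in C_c^\infty(W)$.

**Theorem 3 (random inputs).** *Let $(b,q)\in L^\infty(\Omega)^2$ be admissible.*

*(a) Let $\Omega$ be Lipschitz. Almost surely, one random input $f$ has the following property. If an admissible pair $(b',q')$ agrees with $(b,q)$ on some nonempty open subset of $\Omega$ and $M_{b',q'}f=M_{b,q}f$, then $(b',q')=(b,q)$ in $\Omega$.*

*(b) Let $\Omega$ be smooth and $N>2+n/(t-s)$. Almost surely, $N$ independent random inputs determine $(b,q)$.*

Compactly supported pairs agree near $\partial\Omega$. So part (a) gives the full conclusion of [BGU, Theorem 1.1], for the same domains and coefficients, from one measurement. I do not know whether Theorem 1 holds on Lipschitz domains, and I do not claim that the number in (b) is optimal.

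### Method

The reduction to an interior equation and the Runge argument follow [GSU, GRSU, BGU]. Quotients of solutions, and local solutions combined with Runge approximation, come from hybrid inverse problems [BU]; see also [CLR]. Generic and random inputs are used there in [AC, Al]. For single random measurements in other problems see [R].

The main difficulty is that the equation obtained by eliminating $q$ from two measurements is nonlocal and never elliptic. Its leading coefficient $u_1Au_2-u_2Au_1$ has integral zero, so it vanishes somewhere. We show that solutions gain regularity at these zeros, although $b$ and $q$ are only bounded. This allows us to make the vanishing transversal and to close a weighted estimate.

## 2. Preliminaries and proof of Theorem 3(a)

We use the following theorem [GSU, Theorem 1.2].

**(UC)** If $0<r<2$, $v\in H^{-k}(\mathbb R^n)$ for some $k$, and $v=|D|^rv=0$ on a nonempty open set, then $v=0$.

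**Lemma 4.** *Let $(b,q)$ and $(b',q')$ be admissible.*

1. *If $M_{b,q}f=M_{b',q'}f$, then $V_{\beta,\gamma}u_f=0$, where $\beta=b-b'$ and $\gamma=q-q'$.*
2. *The set $\{h_f:f\in C_c^\infty(W_0)\}$ is dense in $C^\infty(\overline\Omega)$. Hence the corresponding $u_f$ are dense in $\widetilde H^t(\Omega)$.*
3. *For every nonzero $(\beta,\gamma)\in L^\infty(\Omega)^2$, the map $f\mapsto V_{\beta,\gamma}u_f$ has infinite rank on $C_c^\infty(W_0)$.*

*Proof.* (1) By (UC) in $\widetilde W$ the two solutions coincide. Subtract their equations.

(2) A distribution $v$ supported in $\overline\Omega$ that annihilates all $h_f$ satisfies $v=Pv=0$ in $W_0$. Apply (UC) and Hahn–Banach.

(3) By (2), it suffices to show that $V_{\beta,\gamma}$ has infinite rank on $C_c^\infty(\Omega)$. This is clear if $\beta=0$. Otherwise choose $\phi,\psi\in C_c^\infty(\Omega)$ with $\int\beta\phi\psi\ne0$. Complexify, put $\phi_\lambda=\lambda^{-s}e^{i\lambda x_1}\phi$, and define $\psi_\lambda$ likewise. As $\lambda\to\infty$ these tend weakly to zero in $\widetilde H^s(\Omega)$, while $A\phi_\lambda-e^{i\lambda x_1}\phi\to0$ in $L^2$ by Plancherel. Thus $\langle V_{\beta,\gamma}\phi_\lambda,\overline{\psi_\lambda}\rangle\to\int\beta\phi\psi\neq0$, and $V_{\beta,\gamma}:\widetilde H^s\to H^{-s}$ is not compact. ∎

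In particular, on a Lipschitz domain the set of all inputs determines $(b,q)$ without any support condition.

**Proof of Theorem 3(a).** For a.e. $x$, the variables $u_f(x)=\sum\xi_ku_{e_k}(x)$ and $Au_f(x)=\sum\xi_kAu_{e_k}(x)$ are Gaussian. Suppose one of the two variances vanishes on a set $E$ of positive measure. By Lemma 4(2), either all $\varphi\in C_c^\infty(\Omega)$ vanish a.e. on $E$, or all $A\varphi$ do. Both are impossible; for the second, note that $A\varphi<0$ off $\operatorname{supp}\varphi$ when $0\le\varphi\not\equiv0$. By Fubini's theorem, almost surely $u_f\ne0$ and $Au_f\ne0$ a.e. in $\Omega$.

Fix such an $f$. Suppose $V_{\beta,\gamma}u_f=0$, with $\beta=\gamma=0$ on a nonempty open set $O$. On $O$, the function $w=\beta Au_f\in L^2$ satisfies $w=0$ and $|D|^sw=\kappa w-\gamma u_f=0$. By (UC), $w=0$. Hence $\beta=0$, and then $\gamma=0$. ∎

## 3. Tools on smooth domains

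Now let $\partial\Omega$ be smooth. Modify $d$ away from the boundary so that it is smooth and positive in $\Omega$. Choose $p>2$ large and $\sigma\in(0,s)$ close to $s$, so that
$$\alpha:=t-s-n/p>0,\qquad t+\alpha\ne1,\qquad \tau:=\alpha+s\sigma/t>s .$$
This is possible because $\tau\to s+(t-s)^2/t$ as $p\to\infty$ and $\sigma\to s$. Note that $\tau<s+\alpha<t$.

Let $Y=H_p^{-s}(\Omega)$ be the restricted Bessel potential space. Write $\dot H^r_p$ for the elements of $H^r_p(\mathbb R^n)$ supported in $\overline\Omega$. Let $X=H_p^{t(2t-s)}(\overline\Omega)$ be the Hörmander–Grubb transmission space. We use these facts from [G, Theorems 2 and 5.4, and §§1, 4]:

- $P:X\to Y$ is Fredholm.
- If $u\in\widetilde H^t(\Omega)$ and $Pu\in C^\infty(\overline\Omega)$, then $u\in d^tC^\infty(\overline\Omega)$.
- $\dot H_p^{2t-s}+d^tC^\infty(\overline\Omega)\subset X\subset\dot H^t_p\cap\big(\dot H_p^{2t-s}+d^tH_p^{t-s}(\Omega)\big)$.

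In particular $X\subset\widetilde H^t(\Omega)$. The map $P:X\to Y$ is injective with closed dense range, so it is an isomorphism.

Let $\mathcal R$ be the Banach algebra of bounded functions $m$ on $\Omega$ satisfying
$$|m(x)-m(y)|\le C|x-y|^\tau d(y)^{-\sigma}.$$
Elements bounded away from zero are invertible in $\mathcal R$.

**Lemma 5.** *The maps $u\mapsto u$, $u\mapsto Au$ and $u\mapsto u/d^t$ are bounded from $X$ into $C^{s+\alpha}(\mathbb R^n)$, $C^\alpha(\overline\Omega)$ and $C^\alpha(\overline\Omega)\cap\mathcal R$, respectively. For admissible $(b,q)$, the map $L_{b,q}:X\to Y$ is an isomorphism. Consequently $f\mapsto u_f$ is bounded from $L^2(W_0)$ to $X$ and has dense range.*

*Proof.* Sobolev embedding gives $u\in C^{s+\alpha}(\mathbb R^n)$. It also gives $u=u'+d^tu''$, where $u''\in C^\alpha(\overline\Omega)$ and $u'\in C^{t+\alpha}(\mathbb R^n)$ vanishes outside $\Omega$. Considering $|x-y|\le cd(x)$ and $|x-y|>cd(x)$ separately shows that $u'/d^t$ and $\kappa u$ lie in $C^\alpha(\overline\Omega)$. So does $|D|^su$.

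For $v=u/d^t$ we have
$$v(x)-v(y)=\frac{u(x)-u(y)+v(x)\big(d(y)^t-d(x)^t\big)}{d(y)^t}=O\big(|x-y|^{s+\alpha}d(y)^{-t}\big).$$
Raise this bound to the power $\sigma/t$, raise the $C^\alpha$ bound to the power $1-\sigma/t$, and multiply. This gives $v\in\mathcal R$. Boundedness of the maps follows from the closed graph theorem.

Hardy's inequality $\|d^{-s}\varphi\|_{L^{p'}}\le C\|\varphi\|_{H^s_{p'}}$ for $\varphi\in C_c^\infty(\Omega)$ shows that $A:L^\infty\to Y$ is bounded. By Arzelà–Ascoli, $V_{b,q}:X\to Y$ is compact. So $L_{b,q}$ has index zero, and it is injective by admissibility. The last assertion follows from Lemma 4(2). ∎

For $m\in\mathcal R$ and $w\in L^\infty(\Omega)$ define
$$K_mw(y)=c_s\int_\Omega\frac{m(x)-m(y)}{|x-y|^{n+s}}w(x)\,dx .$$
Since $\tau>s$,
$$|K_mw|\le C\|m\|_{\mathcal R}\|w\|_\infty\,d^{-\sigma}.\tag{1}$$

**Lemma 6 (elimination of $\gamma$).** *Suppose $V_{\beta,\gamma}$ annihilates $u,u_1,\dots,u_k\in X$, and $u=\sum m_ju_j$ with $m_j\in\mathcal R$. Then, in $\mathcal D'(\Omega)$,*
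$$A\Big[\beta\Big(Au-\sum m_jAu_j\Big)\Big]=\sum K_{m_j}(\beta Au_j).$$

*Proof.* For $\varphi\in C_c^\infty(\Omega)$ we have $m_j\varphi\in C_c^\tau(\Omega)\subset\widetilde H^s(\Omega)$. Hence
$$\int\beta Au\,A\varphi=-\sum\int\gamma u_jm_j\varphi=\sum\int\beta Au_j\,A(m_j\varphi).$$
Insert $A(m\varphi)(x)=m(x)A\varphi(x)+c_s\int_\Omega\frac{m(x)-m(y)}{|x-y|^{n+s}}\varphi(y)\,dy$ and use Fubini's theorem. ∎

Define the Morrey norm $\|F\|_{\mathcal M}=\sup_{x,r}r^{\sigma-n}\int_{B_r(x)\cap\Omega}|F|$. Note that $\|d^{-\sigma}\|_{\mathcal M}<\infty$. Put $p_*=2(n-\sigma)/(n-s)>2$.

**Lemma 7.** *Let $z\in L^\infty(\Omega)$ satisfy $Az=F$ in $\mathcal D'(\Omega)$, with $\|F\|_{\mathcal M}<\infty$. Then $z$ is continuous in $\Omega$ and*
$$\operatorname{osc}_\Omega z\le C\|F\|_{\mathcal M}^{2/p_*}\|F\|_{L^1}^{1-2/p_*}.\tag{2}$$
*The same $C$ works for all dilates of $\Omega$. If $B_3\subset\Omega$, then also*
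$$[z]_{C^{s-\sigma}(B_1)}\le C(n,s,\sigma)\big(\|F\|_{\mathcal M}+\|z\|_\infty\big).\tag{3}$$

*Proof.* For a ball $B\Subset\Omega$, let $z_1$ be the Riesz potential of order $s$ of $F_1=1_B(F+\kappa z)$. Summing over dyadic annuli shows that $z_1\in C^{s-\sigma}(\mathbb R^n)$ and that the potential of $|F_1|$ is bounded. Thus $F_1$ has finite Riesz energy, and $z_1\in H^{s/2}_{loc}$. The bounded function $z-z_1$ satisfies $|D|^s(z-z_1)=0$ in $B$, so it is smooth there, with the usual interior estimates. This proves continuity, (3), and $z\in H^{s/2}_{loc}(\Omega)$.

Let
$$\mathcal E(v,w)=\frac{c_s}2\iint_{\Omega\times\Omega}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+s}}\,dx\,dy,\qquad \mu=|F|\,dx.$$
By homogeneity we may assume $\|F\|_{\mathcal M}\in\{0,1\}$. Adams' trace inequality [AH, Theorem 7.2.2] and Sobolev extension then give
$$\|v\|_{L^{p_*}(\mu)}\le C\|v\|_{H^{s/2}(\Omega)}.\tag{4}$$
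Take $\chi_k\in C_c^\infty(\Omega;[0,1])$ with $\chi_k=1$ on $\{d\ge1/k\}$ and $|\nabla\chi_k|\le Ck$. Then
$$\iint_{\Omega\times\Omega}\frac{|\chi_k(x)-\chi_k(y)|}{|x-y|^{n+s}}\,dx\,dy\le Ck^{s-1}\to0.\tag{5}$$
By (4) and the local regularity, we may test the equation with $\chi_k^2z$. This gives
$$\mathcal E(\chi_kz,\chi_kz)\le\|F\|_{L^1}\|z\|_\infty+\|z\|^2_\infty\,\mathcal E(\chi_k,\chi_k).$$
By Fatou's lemma $z\in H^{s/2}(\Omega)$. Since $s/2<1/2$, test functions are dense in this space. Thus $\mathcal E(z,v)=\int Fv$ for all $v\in H^{s/2}(\Omega)$.

Let $k_0$ be a median of $z$. For $k\ge k_0$, the function $v=(z-k)_+$ vanishes on at least half of $\Omega$. Therefore
$$\|v\|^2_{H^{s/2}(\Omega)}\le C\mathcal E(v,v)\le C\int v\,d\mu.\tag{6}$$
Together with (4) and Hölder's inequality this gives
$$\mu\{z>h\}\le C(h-k)^{-p_*}\mu\{z>k\}^{p_*-1}\qquad(h>k\ge k_0).$$
Since $p_*-1>1$, Stampacchia's iteration lemma [KS, Chapter II, Lemma B.1] gives $\mu\{z>k_1\}=0$ for $k_1=k_0+C\mu(\Omega)^{1-2/p_*}$. By (6), $z\le k_1$. Applying the same argument to $-z$ proves (2). Both sides of (2) scale in the same way under dilations. ∎

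## 4. Proof of Theorem 1

### Step 1. A model function and a normalization

Take nonzero, nonnegative radial functions $\psi',\psi''\in C_c^\infty(B_1)$ with disjoint supports. Each of $|D|^s\psi'$ and $|D|^s\psi''$ is negative off the corresponding support, so they have no common zero. By Sard's theorem their negative quotient $-|D|^s\psi'/|D|^s\psi''$ has a regular value $\lambda_0>0$. Put
$$\psi=\psi'+\lambda_0\psi'',\qquad g=|D|^s\psi.$$
Then $0$ is a regular value of the radial function $g$. Moreover $g>0$ at a maximum of $\psi$, and $-g\asymp|x|^{-n-s}$ for $|x|\ge1$.

Hence there is a finite nonempty family of disjoint closed annuli in $B_1\setminus\{0\}$, centered at $0$, with these properties. Across each annulus $g$ changes sign, with $|\partial_rg|\ge c$. Outside their interiors, $|g|\ge c\langle x\rangle^{-n-s}$, where $\langle x\rangle=1+|x|$.

Translate so that $0\in\Omega$. Dilating all sets by $1/\lambda$ replaces $b,q,\kappa$ by $\lambda^{2t-2s}b(\lambda\cdot)$, $\lambda^{2t}q(\lambda\cdot)$, $\lambda^s\kappa(\lambda\cdot)$. So for any given $\varepsilon>0$ we may assume
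$$B_7\subset\Omega,\qquad \|b\|_\infty+\|q\|_\infty+\|\kappa\|_{C^1(B_5)}\le\varepsilon .$$
In this section, **$C$ and $c$ are independent of $\varepsilon$ and of the dilation**. We take $\varepsilon$ small in terms of these constants. A second parameter $\delta$ is chosen last and may depend on the dilated domain.

By (5), we can choose $k$ large and then $\lambda_1>0$ small so that $\phi_1=\chi_k+\lambda_1(1-\chi_k)d^t\in X$ satisfies
$$\phi_1=1\text{ on }B_6,\qquad \inf_\Omega\phi_1/d^t>0,\qquad \|A\phi_1\|_{L^1(\Omega)}+\|A\phi_1\|_{C^1(B_5)}\le\varepsilon .$$
Put $\phi_2=\psi$.

### Step 2. A local correction operator

Fix $\zeta\in C_c^\infty(\mathbb R^n)$, radial and equal to $1$ near $0$. Fix $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Let $J_r$ be the Fourier multiplier with symbol $(1-\zeta(\xi))|\xi|^{-r}$. Define
$$Tu=\eta\big(J_{2t-s}w+J_{2t}(1_{B_2}qu-\kappa w)\big),\qquad w=1_{B_2}bAu .$$
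Write $\mathbf u=(u,Au)$. Then $Tu\in\dot H_p^{2t-s}\subset X$, with norm controlled by $\sup_{B_2}|\mathbf u|$.

On $B_2$, the difference $Su=PTu-V_{b,q}u$ consists of low-frequency terms and of $P$ or $|D|^s$ applied to $L^2$ functions vanishing on $B_2$. Hence $S:X\to C^\infty(B_2)$ is continuous, and
$$P(u+Tu)=L_{b,q}u+Su\quad\text{on }B_2.\tag{7}$$

We need two estimates. First,
$$\|Tu\|_{C^t(\mathbb R^n)}+\sup_{\Omega}\langle x\rangle^{n+s}|ATu|\le C\varepsilon\sup_{B_2}|\mathbf u|.\tag{8}$$
Second, suppose that $x\in B_1$, $R\ge0$, and $|\mathbf u(\xi)|\le R+|\xi-x|$ on $B_2$. Then for $y\in B_5$,
$$\begin{aligned}|Tu(x)-Tu(y)|&\le C\varepsilon\big(R|x-y|^t+|x-y|\big),\\ |ATu(x)-ATu(y)|&\le C\varepsilon\big(R+|x-y|\big).\end{aligned}\tag{9}$$

To prove these, note that the arguments of $J_{2t-s}$ and $J_{2t}$ are bounded by $C\varepsilon1_{B_2}|\mathbf u|$. By the standard pseudodifferential kernel estimates, for $r\ge t$ the kernels of $\eta J_r$ and $A\eta J_r$ satisfy, on $B_5\times B_2$,
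$$|\nabla_x^jk(x,\xi)|\le C|x-\xi|^{\nu-n-j}\qquad(j=0,1),$$
with $\nu=t$ and $\nu=t-s$ respectively. Splitting the integral at $|\xi-x|=2|x-y|$ gives
$$\int_{B_2}|k(x,\xi)-k(y,\xi)|\,(R+|\xi-x|)\,d\xi\le C\big(R|x-y|^\nu+|x-y|\big)\qquad(x,y\in B_5).$$
This proves (9) and the $C^t$ bound in (8). The bound on $ATu$ in (8) follows because $t>s$ and $\operatorname{supp}Tu\subset B_3$.

### Step 3. Choice of the inputs

By (8), $I+T$ is invertible on $X$ by a Neumann series. The functions $v_j=(I+T)^{-1}\phi_j=\phi_j-Tv_j$ satisfy $\sup_{B_2}|\mathbf v_j|\le C$. By (8) again, $\inf v_1/d^t>0$. The quotient $m_0=v_2/v_1$ is supported in $B_3$, with $\|m_0\|_{C^t}\le C$.

Put $\|\Psi\|_*=\|\Psi\|_X+\|\Psi\|_{C^1(B_{4/3})}+\|A\Psi\|_{C^1(B_{4/3})}$ and
$$\mathcal U=\big\{(f_1,f_2)\in C_c^\infty(W_0)^2:\ \|(I+T)u_{f_j}-\phi_j\|_*<\delta,\ j=1,2\big\}.$$
By interior elliptic regularity and pseudolocality, $\|\Psi\|_*\to0$ whenever $\Psi\to0$ in $X$ and $P\Psi\to0$ in $C^\infty(B_{3/2})$. The map $f\mapsto h_f$ is continuous from $L^2(W_0)$ to $C^\infty(\overline\Omega)$. So (7) shows that $\mathcal U$ is open.

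It is also nonempty. By (7), $L_{b,q}v_j\in Y$ is smooth in $B_2$. Using a cutoff, we can approximate it by elements of $C^\infty(\overline\Omega)$ simultaneously in $Y$ and in $C^\infty(B_{3/2})$. By Lemma 4(2), the approximants can be taken of the form $h_f$. Then $u_f\to v_j$ in $X$, and (7) gives $\|(I+T)u_f-\phi_j\|_*\to0$.

Fix $(f_1,f_2)\in\mathcal U$ and set
$$u_j=u_{f_j},\qquad m=u_2/u_1,\qquad \Theta=Au_2-mAu_1 .$$
As $\delta\to0$ we have $u_j\to v_j$ in $X$, uniformly over $\mathcal U$. By Lemma 5, $u_1/d^t$ stays bounded below and $m\to m_0$ in $\mathcal R$. Also
$$Av_2-m_0Av_1=g-\kappa\psi-ATv_2-m_0Av_1 .$$
Hence, for small $\delta$, (8) and the properties of $\phi_1$ give
$$u_1\ge\tfrac12\text{ on }B_5,\qquad \|u_1\|_{C^\tau(B_5)}+\|m\|_\infty\le C,\tag{10}$$
$$\|Au_1\|_{L^\infty(B_5)}+\|Au_1\|_{L^1(\Omega)}\le C\varepsilon,\qquad |\Theta-g|\le C\varepsilon\langle x\rangle^{-n-s}\ \text{ in }\Omega.\tag{11}$$
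In particular, $|\Theta|\ge c\langle x\rangle^{-n-s}$ off the annuli of Step 1. The set $Z=\{\Theta=0\}$ lies in these annuli, and it meets every radial segment crossing one of them.

### Step 4. Improved regularity on $Z$

Let $x_0\in Z$ and $v=u_2-m(x_0)u_1$. The key observation is that **both $v(x_0)=0$ and $Av(x_0)=0$**.

The function $\Phi=v+Tv$ is within $C\delta$ of $\psi-m(x_0)\phi_1$ in $\|\cdot\|_*$. So for small $\delta$, all $x\in B_1$ and all $y\in B_5$,
$$|\Phi(x)-\Phi(y)|\le C|x-y|,\qquad |(A\Phi-g)(x)-(A\Phi-g)(y)|\le C\varepsilon|x-y|.\tag{12}$$
For $R>0$ let $\Lambda_R=\sup_{\xi\in B_2}|\mathbf v(\xi)|/(R+|\xi-x_0|)$, which is finite. Since $\mathbf v(x_0)=0$, estimates (9) and (12) give $\Lambda_R\le C+C\varepsilon\Lambda_R$. Absorb the last term and let $R\to0$:
$$|\mathbf v(\xi)|\le C|\xi-x_0|\quad\text{on }B_2.\tag{13}$$

We have $\Theta=Av-vAu_1/u_1$. Thus (9) with $R=0$, together with (10)–(13), gives
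$$|\Theta(x)-(g(x)-g(x_0))|\le C\varepsilon|x-x_0|\qquad(x\in B_1).$$
So $|\Theta(x)|\ge c|x-x_0|$ on the radial segment through $x_0$ in its annulus. Put $\theta=1-s+\sigma\in(0,1)$. It follows, using polar coordinates, that $Z$ has measure zero and
$$\operatorname{dist}(x,Z)\le C|\Theta(x)|\ \text{ on }B_1,\qquad \int_{B_1\cap B_r(y)}|\Theta|^{-\theta}\le Cr^{n-\theta}\ \text{ for all }y,r.\tag{14}$$

Next apply (9) to $v$ at an arbitrary $x\in B_1$, with $R=|x-x_0|$. Together with (12) this gives
$$|v(x)-v(y)|\le C\big(|x-y|+|x-x_0||x-y|^t\big).$$
Now use $m=m(x_0)+v/u_1$, (10) and (13), taking for $x_0$ a point of $Z$ nearest to $x$. By (14),
$$|m(x)-m(y)|\le C\big(|x-y|+|\Theta(x)|\,|x-y|^\tau\big)\qquad(x\in B_1,\ y\in B_5).\tag{15}$$

### Step 5. Uniqueness

Suppose $(b',q')$ gives the same two measurements. Put $\beta=b-b'$, $\gamma=q-q'$, $z=\beta\Theta$ and $w=\beta Au_1$. By Lemmas 4(1) and 6,
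$$Az=K_mw .$$
By (1) and Lemma 7, $z$ is continuous and
$$\mathcal N=\|z\|_\infty+[z]_{C^{1-\theta}(B_1)}$$
is finite. Since $|z|\le\|\beta\|_\infty|\Theta|$, the function $z$ vanishes on the nonempty set $Z$. Write $\|F\|_\#=\|F\|_{\mathcal M}+\|F\|_{L^1(\Omega)}$. Then (2) and (3) give
$$\mathcal N\le C\|K_mw\|_\#.\tag{16}$$
By (14), $|z|\le C\mathcal N|\Theta|^{1-\theta}$ on $B_1$. Using (11), we get almost everywhere
$$|w|\le C\varepsilon\mathcal N|\Theta|^{-\theta}\ \text{ on }B_1,\qquad |w|\le C\mathcal N|x|^{n+s}|Au_1|\ \text{ on }\Omega\setminus B_1.\tag{17}$$
Put $w'=1_{B_1}w$ and $w''=w-w'$. We estimate the three terms of
$$K_mw=K_mw'+K_{m_0}w''+K_{m-m_0}w''.$$

*First term.* For $y\notin B_5$, (10), (14) and (17) give $|K_mw'(y)|\le C\varepsilon\mathcal N|y|^{-n-s}$. For $y\in B_5$, (15) gives
$$|K_mw'(y)|\le C\varepsilon\mathcal N(1+I(y)),\qquad I(y)=\int_{B_1}|x-y|^{1-s-n}|\Theta(x)|^{-\theta}dx.$$
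By (14) and a dyadic decomposition in $x$, the integral of $I$ over any ball of radius $r$ is at most
$$Cr^{1-s}r^{n-\theta}+Cr^n\sum_{j\ge1}(2^jr)^{1-s-\theta}\le Cr^{n-\sigma}.$$
Hence $\|K_mw'\|_\#\le C\varepsilon\mathcal N$.

*Second term.* On $B_4\setminus B_1$ we have $|w|\le C\varepsilon\mathcal N$. Since $\|m_0\|_{C^t}\le C$, this region contributes at most $C\varepsilon\mathcal N\langle y\rangle^{-n-s}$. Since $m_0$ is supported in $B_3$, by (17) the region $\Omega\setminus B_4$ contributes at most $C\mathcal N\|Au_1\|_{L^1}1_{B_3}(y)$. By (11), $\|K_{m_0}w''\|_\#\le C\varepsilon\mathcal N$.

*Third term.* By (1) and (17), $\|K_{m-m_0}w''\|_\#\le C_*\|m-m_0\|_{\mathcal R}\,\mathcal N$. Here $C_*$ may depend on the dilated domain and on $\phi_1$, but not on $\beta$ or on small $\delta$. For small $\delta$ this is at most $\varepsilon\mathcal N$.

Now (16) gives $\mathcal N\le C\varepsilon\mathcal N$, so $z=0$. As $Z$ is a null set, $\beta=0$. Then $\gamma u_1=0$, and $u_1>0$ gives $\gamma=0$. Neither $\varepsilon$ nor $\delta$ depended on $(b',q')$. This proves Theorem 1. ∎

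## 5. Proof of Theorem 2

Let $\Omega=B_1$, $b=q=0$ and $f\ne0$; the case $f=0$ is trivial. In this section $d=1-|x|$. Put $u=u_f$, $a=Au$ and $\rho=1-|x|^2$. Both $u$ and $a$ are bounded, by Lemma 5.

We shall show that
$$\mathcal V=\{(aA\varphi,\,u\varphi):\varphi\in C_c^\infty(\Omega)\}$$
is not dense in $L^1(\Omega)^2$. Hahn–Banach then gives a nonzero $(\beta,\gamma)\in L^\infty(\Omega)^2$ with $V_{\beta,\gamma}u=0$. Small multiples of this pair are admissible and have the same solution $u$, which proves the theorem.

### Step 1. Lower bounds at every scale

We claim the following.

**(H)** *There are $c>0$ and $N_0\in\mathbb N$ such that, for $x_0\in\overline\Omega$ and $0<r\le1$, the set $B_{2r}(x_0)\cap\Omega$ contains a ball of radius $cr$ on which $d\ge r/2$ and $|u|,|a|\ge cr^{N_0}$.*

By M. Riesz's Poisson formula for the ball, $u=\rho^tG$ in $\Omega$, where
$$G(x)=c\int(|y|^2-1)^{-t}|x-y|^{-n}f(y)\,dy$$
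is real analytic near $\overline\Omega$. We have $G\not\equiv0$, since otherwise $f=Pf=0$ in $\Omega$. By analytic pseudolocality of $|D|^s$, the function $a$ is analytic in $\Omega$. It is nonzero because $\int ua=\mathcal E(u,u)>0$. So $\Pi=Ga$ is a nonzero analytic function in $\Omega$.

We next describe $\Pi$ near the boundary. The distribution $u=\rho_+^tG$ is conormal to $\partial\Omega$, with a classical symbol of order $-t-1$. By the conormal calculus [H, §18.2], $|D|^su$ is conormal with a classical symbol of order $s-t-1$. This order is not an integer. So the inverse Fourier transforms of the homogeneous terms are, modulo smooth functions, combinations of $\rho_\pm^{t-s+j}$. Thus $|D|^su=h_0+\rho^{t-s}h_1$ in $\Omega$, with $h_0,h_1$ smooth up to the boundary.

By [D, Theorem 1], $\kappa=|D|^s1_\Omega$ is a nonzero multiple of ${}_2F_1(\frac{n+s}2,\frac s2;\frac n2;|x|^2)$. Gauss's connection formula at $1$ gives $\kappa=\rho^{-s}k_1+k_2$, with $k_1,k_2$ analytic near $\partial\Omega$. On $\partial\Omega$, $k_2$ is a nonzero multiple of
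$$\frac{\Gamma(n/2)\Gamma(-s)}{\Gamma(-s/2)\Gamma((n-s)/2)}\ne0 .$$
Consequently, near $\partial\Omega$,
$$\Pi=H_0+\rho^{t-s}H_1+\rho^tH_2,\qquad H_2=-k_2G^2,$$
with all $H_j$ smooth up to the boundary. By analyticity and compactness, there is $k$ such that the $k$-jet of $H_2$ is nonzero at every boundary point.

Put $\Gamma_l(x)=\max_{j\le l}d(x)^j|\nabla^j\Pi(x)|$. We show that for some $l$ and all $x\in\Omega$,
$$\Gamma_l(x)\ge c\,d(x)^{k+1},\qquad d(x)^{l+1}\sup_{B_{cd(x)}(x)}|\nabla^{l+1}\Pi|\le C\,\Gamma_l(x).\tag{18}$$
Let $\mathcal P$ be the span of the functions $y_n^\mu y^\nu$ on $\{y_n>0\}$, where $\mu\in\{0,t-s,t\}$ and $|\nu|\le k$. These functions are linearly independent, because the three values of $\mu$ are distinct modulo $1$. As $\mathcal P$ is a finite dimensional space of analytic functions, the size of the $l$-jet at $y_0=(0,\dots,0,1)$ is a norm on $\mathcal P$ for all large $l$.

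Use boundary coordinates $(x',\rho)$ and consider a point $(x',R)$. Taylor expansion of the $H_j$ at $(x',0)$ gives
$$\Pi(x'+Ry',Ry_n)=\pi(y)+O(R^{k+1})\quad\text{in each }C^j\big(\overline{B_{1/2}(y_0)}\big),$$
where $\pi\in\mathcal P$ and $\|\pi\|\ge cR^{k+t}$. Since $t<1$, this proves (18) in a fixed neighborhood of the boundary, for every large $l$. On the remaining compact set, (18) holds for large $l$ by analyticity.

By (18), for small $h>0$ the function $y\mapsto\Pi(x+hd(x)y)$ on $B_1$ is a polynomial of degree at most $l$ and norm at least $ch^l\Gamma_l(x)$, up to an error $Ch^{l+1}\Gamma_l(x)$. A polynomial of degree at most $l$ has modulus comparable to its norm on some ball of fixed radius in $B_1$. Hence there is $h_*\in(0,\frac12)$ such that, for $h\le h_*$, we have $|\Pi|\ge ch^ld(x)^{k+1}$ on a ball of radius $chd(x)$ inside $B_{hd(x)}(x)$.

Take $x=(1-r)x_0$, so that $d(x)\ge r$, and take $h=h_*r/d(x)$. Since $ua=\rho^t\Pi$ and $u,a$ are bounded, (H) follows.

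### Step 2. Compactness and unique continuation

Let $N_1=N_0+n$ and $Q(\varphi)=\sup_{0<r\le1}r^{N_1}\|e^{r^2\Delta}\varphi\|_\infty$. If $Q(\psi_j)$ is bounded, then
$$(1-\Delta)^{-N_1}\psi_j=\frac1{\Gamma(N_1)}\int_0^\infty\lambda^{N_1-1}e^{-\lambda}e^{\lambda\Delta}\psi_j\,d\lambda$$
is bounded in $L^\infty$. Pass to a weak\* convergent subsequence. Since $|D|^s$ maps Schwartz functions into $L^1$, we obtain $\psi\in(1-\Delta)^{N_1}L^\infty$ with
$$\psi_j\to\psi,\qquad |D|^s\psi_j\to|D|^s\psi\qquad\text{in }\mathcal S'.\tag{19}$$

Property (UC) for $|D|^s$ extends to such $\psi$, by the Kelvin transform as in M. Riesz's argument. After mollification and translation we may assume that $\psi$ is bounded and smooth, with $\psi=|D|^s\psi=0$ near $0$. Then $\int\psi(y)|x-y|^{-n-s}dy=0$ for small $x$. Let $\mu$ be the image of $|y|^{-n-s}\psi(y)dy$ under $y\mapsto y^*=y/|y|^2$. It is a finite, compactly supported signed measure. The identity $|x-y|=|x||y||x^*-y^*|$ gives $|D|^s\mu=0$ near infinity. By (UC), $\mu=0$, so $\psi=0$.

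### Step 3. An a priori estimate

We claim that
$$Q(\varphi)\le C\big(\|aA\varphi\|_{L^1}+\|u\varphi\|_{L^1}\big),\qquad\varphi\in C_c^\infty(\Omega).\tag{20}$$
If not, there are $\varphi_j$ with $Q(\varphi_j)=1$ and $\epsilon_j:=\|aA\varphi_j\|_{L^1}+\|u\varphi_j\|_{L^1}\to0$. Choose $x_j\in\mathbb R^n$ and $r_j\le1$ with $r_j^{N_1}|e^{r_j^2\Delta}\varphi_j(x_j)|\ge\frac12$. Put $\psi_j(y)=r_j^{N_1}\varphi_j(x_j+r_jy)$. Then $Q(\psi_j)\le1$ and $|e^\Delta\psi_j(0)|\ge\frac12$. So (19) holds along a subsequence, with $\psi\ne0$.

The ratios $\operatorname{dist}(x_j,\Omega)/r_j$ are bounded along this subsequence, since otherwise the supports would escape to infinity and $\psi$ would vanish. By (H), after passing to a further subsequence, there is a fixed ball $B$ such that $|u|,|a|\ge cr_j^{N_0}$ and $\kappa\le Cr_j^{-s}$ on $x_j+r_jB\subset\Omega$. Since $|D|^s=A+\kappa$ and $N_1=N_0+n$,
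$$\|\psi_j\|_{L^1(B)}+\||D|^s\psi_j\|_{L^1(B)}\le C\epsilon_j\to0 .$$
Step 2 gives $\psi=0$, a contradiction. This proves (20).

### Step 4. Conclusion

Choose balls $B'\Subset B''\Subset\Omega$ with $|u|,|a|\ge c$ on $B''$. If $\mathcal V$ were dense, there would be $\varphi_j$ with $(aA\varphi_j,u\varphi_j)\to(a1_{B'},0)$ in $L^1(\Omega)^2$. By (20) and (19), a subsequence has a limit $\varphi$ with $\varphi=0$ and $|D|^s\varphi=1_{B'}$ in $B''$. Unique continuation from $B''\setminus\overline{B'}$ gives $\varphi=0$ on $\mathbb R^n$. This contradicts $|D|^s\varphi=1$ on $B'$. ∎

## 6. Proof of Theorem 3(b)

**Lemma 8.** *Let $F$ be a centered Gaussian vector in a separable Hilbert space $\mathcal H$, such that every nonzero continuous linear functional of $F$ has positive variance. Let $\mathcal K$ be a compact metric space that can be covered by $O(r^{-k})$ balls of radius $r$. Let $(\ell_e)_{e\in\mathcal K}$ be a Lipschitz family of bounded operators from $\mathcal H$ to a Banach space, each of rank greater than $k$. Then almost surely $\ell_eF\ne0$ for all $e$.*

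*Proof.* Let $j$ be the least integer greater than $k$. Working locally in $e$ and composing with a fixed linear map, we may assume that each $\ell_e$ maps onto $\mathbb R^j$. The densities of the vectors $\ell_eF$ are then uniformly bounded. If $\|F\|\le R$ and some $\ell_eF$ vanishes, then $|\ell_{e'}F|\le CRr$ at the center $e'$ of a covering ball. This event has probability $O(R^jr^{j-k})$. Let $r\to0$ and then $R\to\infty$. ∎

Put $u_j=u_{f_j}$, and consider the vectors $U=(u_j/d^t)_{j<N}$ and $U'=(Au_j)_{j<N}$.

**Step 1. Almost surely $U(x)$ and $U'(x)$ are linearly independent for all $x\in\overline\Omega$.**

For $x\in\overline\Omega$ and $\omega\in S^1$, the functional $u\mapsto\omega_1(u/d^t)(x)+\omega_2Au(x)$ is nonzero on $X$. Indeed, test it on $d^t$ if $\omega_2=0$, and otherwise on a nonnegative bump supported away from $x$. By Lemma 5, the map
$$(f_j)_{j<N}\mapsto\omega_1U(x)+\omega_2U'(x)$$
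therefore has rank $N-1$. It is Lipschitz in $(x,\omega)$ for the metric $|x-x'|^\alpha+|\omega-\omega'|$, for which we can take $k=1+n/\alpha$. For large $p$ we have $N-1>k$, and Lemma 8 applies.

**Step 2. On this event, $E=\{(\beta,\gamma)\in L^\infty(\Omega)^2:V_{\beta,\gamma}u_j=0\text{ for }j<N\}$ is finite dimensional.**

Let $m_{ij}=U_iU_j/|U|^2\in\mathcal R$, so that $u_i=\sum_jm_{ij}u_j$. The bounded vector $\Theta_i=Au_i-\sum_jm_{ij}Au_j$ is the component of $U'$ orthogonal to $U$. By Step 1, $\sum_i|\Theta_i|\ge c>0$.

Since $\beta$ determines $\gamma$ on $E$, Lemma 6 shows that $E$ injects into the space $\mathcal B$ of bounded solutions of
$$A(\beta\Theta_i)=\sum_jK_{m_{ij}}(\beta Au_j),\qquad i<N.$$
Take a bounded sequence $\beta_l\in\mathcal B$ with weak\* limit $\beta$. The right-hand sides converge pointwise. By (1) they converge in $L^1$ and are bounded in $\|\cdot\|_{\mathcal M}$. Hence $\beta\in\mathcal B$, and (2) gives $\operatorname{osc}\big((\beta_l-\beta)\Theta_i\big)\to0$. The means of these functions also tend to zero, so $\|\beta_l-\beta\|_\infty\to0$. Thus the unit ball of $\mathcal B$ is compact, and $\dim E<\infty$.

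**Step 3. The last input.**

Condition on $f_1,\dots,f_{N-1}$. If $E\neq\{0\}$, apply Lemma 8 to the unit sphere of $E$ and the operators $f\mapsto V_{\beta,\gamma}u_f$. These have infinite rank by Lemma 4(3). So almost surely no nonzero element of $E$ annihilates $u_N$.

The set of $N$-tuples whose solutions are all annihilated by some nonzero $(\beta,\gamma)$ is $F_\sigma$, because $L^\infty(\Omega)^2\setminus\{0\}$ is a countable union of weak\* compact sets. By Fubini's theorem it has probability zero. Lemma 4(1) completes the proof. ∎
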